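\documentclass[12pt]{article}

\title{Speed exponents of finitely presented groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ev}{{\mathbf E}}
\newcommand{\pr}{{\mathbf P}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\en}{{\mathcal E}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\maketitle

\begin{abstract}
Groups acting faithfully on Schreier graphs of spectral dimension less than two realize every speed exponent in $[3/4,1)$ and every entropy exponent in $[1/2,1)$. We show that finite presentation destroys this freedom. A finitely presented group of this kind always has an entropy exponent, and it equals $1$ or $1-2^{-k}$. The same holds for the speed exponent if no nontrivial element has finite support. All the values $1-2^{-k}$ occur. The reason is a gap theorem: for a finitely presented group without free subgroups, every infinite Schreier graph is either at least two-dimensional or an iterated comb.
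\end{abstract}

\section{Introduction}

A finite presentation describes a group by local rules. How much of the large-scale behavior of random walks can such rules produce? Let $Y_n$ be a random walk on an infinite group $G$; step distributions will always be symmetric, finitely supported and generating. The walk has \textbf{speed exponent} $\beta$ and \textbf{entropy exponent} $\eta$ if its word length and entropy satisfy
$$
\ev|Y_n|=n^{\beta+o(1)},\qquad H(Y_n)=n^{\eta+o(1)}.
$$
\citet{LP} showed that $\beta\ge 1/2$. The first values between $1/2$ and $1$ were found by \citet{E}, whose iterated wreath products of $\Z$ have
$$
\beta=1-2^{-k}.
$$
For finitely generated groups these numbers turned out not to be special. \citet{B} realized all $\eta\in[1/2,1]$, \citet{AV} all $\beta\in[3/4,1)$, and \citet{BZ} the remaining speeds.

For exponents strictly between $1/2$ and $1$, the groups in these papers are infinitely presented. Amir and Vir\'ag asked whether a finitely presented group must have a speed exponent, and conjectured that the exponents of such groups are dense in $[1/2,1]$. They expected that a variant of their construction would give a dense subset of $[3/4,1]$.

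We prove that in a large class of groups containing their examples, finite presentation forces the exponents back to Erschler's list. To define the class, let $G$ act transitively on an infinite set $X$, viewed as a Schreier graph, and put
$$
p_n(x)=\pr(x.Y_t\ne x\text{ for }1\le t\le n).
$$
Call the action \textbf{thin} if at least one of the following holds.
\begin{enumerate}
\item[(T1)] For some random walk, $\liminf_{n\to\infty}\,(\log n)\sup_x p_n(x)=0$.
\item[(T2)] There is a $K$ so that every finite set lies in a finite connected set $A$ for which each component of $X\setminus A$ has at most $K$ boundary edges.
\end{enumerate}
On $\Z^2$ we have\footnote{We write $f\lesssim g$ if $f\le Cg$, and $f\asymp g$ if also $g\lesssim f$. Constants may depend on the group, the action and the walk. Statements involving $\log n$ are for $n\ge2$.} $p_n\asymp1/\log n$. So (T1) says that $X$ is uniformly more recurrent than the plane, and it holds whenever the spectral dimension is uniformly less than two. Condition (T2) holds for groups of bounded automata and for finitely generated subgroups of full groups of $\Z$-subshifts. It also holds for the action of the piecewise mother groups $\mathcal M$ of \citet{AV} on their set $X$ of eventually zero sequences, and hence for the actions of $\Z\wr_X\mathcal M$ on $\Z\times X$ and of $\Z_2\wr_X\mathcal M$ on $\Z_2\times X$. So without finite presentation, the hypotheses of our first two theorems allow every $\beta\in[3/4,1)$ and every $\eta\in[1/2,1)$, respectively.

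\begin{theorem}\label{t:speed}
Let $G$ be a finitely presented group with a thin action in which every nontrivial element moves infinitely many points. Then either $\ev|Y_n|\asymp n$ for every random walk on $G$, or there is an integer $k\ge1$ so that every random walk on $G$ satisfies
$$
n^{1-2^{-k}}\lesssim \ev|Y_n|\lesssim n^{1-2^{-k}}\sqrt{\log n}.
$$
\end{theorem}

For entropy, no assumption on supports is needed.

\begin{theorem}\label{t:entropy}
Let $G$ be a finitely presented group with a faithful thin action. Then either $H(Y_n)\asymp n$ for every random walk on $G$, or $G$ is elementary amenable and there is an integer $j\ge0$ so that every random walk on $G$ satisfies
$$
n^{1-2^{-j}}\lesssim H(Y_n)\lesssim n^{1-2^{-j}}\log n.
$$
\end{theorem}

In particular the exponents exist and do not depend on the walk. Linear entropy implies exponential growth, and elementary amenable groups do not have intermediate growth \citep{Chou}. So a group of intermediate growth with a faithful thin action is never finitely presented.

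Both theorems come from a structure theorem for Schreier graphs, which has the following consequence. Throughout, ``free subgroup'' means a nonabelian one.

\begin{theorem}\label{t:gap}
Let $G$ be a finitely presented group without free subgroups, acting transitively on an infinite set $X$. Fix $o\in X$ and a random walk on $G$. Then either $\sup_xp_n(x)\gtrsim1/\log n$, or there is an integer $k\ge 1$ with
$$
p_n(o)\asymp\sup_xp_n(x)\asymp n^{-2^{-k}}.
$$
In the second case a finite index subgroup of $G$ maps onto $\Z$.
\end{theorem}

Thus below two, the only possible spectral dimensions are $1,\frac32,\frac74,\frac{15}8,\dots$. For a finitely presented torsion group or simple amenable group, the first alternative holds for every infinite transitive action.

Finally, no value can be removed from the lists above.

\begin{theorem}\label{t:examples}
For every $k\ge1$ there is a finitely presented group satisfying the hypotheses of Theorem~\ref{t:speed} and a random walk on it with $\ev|Y_n|\asymp n^{1-2^{-k}}$ and entropy exponent $1-2^{1-k}$.
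\end{theorem}

These results do not decide the conjecture of Amir and Vir\'ag for all finitely presented groups. In the class of Theorem~\ref{t:speed} they answer the existence question positively and show that density fails.

Several ingredients have a history. Cutting a presentation complex to obtain an amalgam, and then using the absence of free subgroups, is the method of \citet{BS}; our tracks are a discrete version of those of \citet{D}. For many self-similar groups it is known that all finitely presented covers contain free subgroups, see \citet{BGH}. Graphs with finitely many types of branches are the context-free graphs of \citet{MS}, and random walks on them were studied by \citet{W}. Dyadic exponents are familiar from comb lattices \citep{CR} and from positive algebraic systems \citep{BD}. Our entropy bounds count inverted orbits, following \citet{BE} and \citet{AV}.

Section~\ref{s:capacity} relates escape probabilities to capacities. Section~\ref{s:cuts} contains the group theory. In Section~\ref{s:two} we show that (T1) implies (T2), and in Section~\ref{s:combs} we describe the graphs satisfying (T2) and prove Theorem~\ref{t:gap}. Theorems~\ref{t:speed} and~\ref{t:entropy} are proved in Section~\ref{s:entropy} and Theorem~\ref{t:examples} in Section~\ref{s:stacks}. Section~\ref{s:open} lists some questions.

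\subsection{Overview of the proof of Theorem \ref{t:speed}}

If $G$ has a free subgroup the speed is linear, so suppose it has none. Then a cut of $X$ with connected sides has at most two coarsely connected pieces. Apply this to the level sets of a voltage function. If all their pieces are long, then level sets and current lines behave like the two coordinate directions of a plane, and give a flow of logarithmic energy. This contradicts (T1), so $X$ has bounded cuts.

A bounded cut splits the point stabilizer as an amalgam. Since there are no free subgroups, the splitting is nearly trivial, and one side of the cut is determined by a bounded neighborhood of it. So $X$ is built from finitely many types of branches. If some branch contains two disjoint copies of itself, the speed is linear. Otherwise $X$ is a comb, whose teeth are combs, and so on to a finite depth $k$. Each level takes the square root of the escape probability.

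Extend each comb periodically in both directions. Modulo the period, the result is a comb of depth at most $k-1$, and so the action of $Y_n$ on it can be described with $n^{1-2^{1-k}}\log n$ bits. The Varopoulos--Carne inequality turns this into the upper bound on speed. For the lower bound we count the points that $Y_n$ carries across one fixed cut.

\section{Capacity and escape probabilities}\label{s:capacity}

Fix a finite generating set $S$ of $G$. The Schreier graph of a transitive right $G$-set has an edge labeled $s$ from $x$ to $x.s$ for each $x$ and $s\in S$. Directions are ignored when we speak of distance and connectivity. Let $\partial B$ be the set of edges with exactly one endpoint in $B$, and let $\en(f)=\sum_e|\nabla f(e)|^2$. For a finite set $A$ and $0<\lambda\le1$, put
\begin{align*}
\capa_\lambda(A)&=\inf\{\en(f)+\lambda\|f\|_2^2\;:\;f=1\text{ on }A\},\\
q_n(A)&=\sum_{x\in A}\pr(x.Y_t\notin A\text{ for }1\le t\le n).
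\end{align*}

\begin{lemma}\label{l:cap}
\begin{enumerate}[(a)]
\item Uniformly in $A$ and $x$, we have $q_n(A)\lesssim\capa_{1/n}(A)$ and $\capa_{1/n^2}(x)\lesssim p_n(x)+1/n$.
\item If $\capa_\lambda(A)\asymp\lambda^\alpha$ with $0<\alpha<1$, then $q_n(A)\asymp n^{-\alpha}$.
\item The expected number of points $z$ with $z.Y_t\in A$ for some $0\le t\le n$ is $\sum_{t=0}^nq_t(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the transition operator of $x.Y_n$. Its Dirichlet form $\en_P$ is comparable to $\en$, since each of two finite generating sets consists of bounded words in the other. Put $s=1/(1+\lambda)$. With $\en_P$ in place of $\en$, the minimizer is $f(x)=\ev_xs^{\tau_A}$, where $\tau_A\ge0$ is the hitting time of $A$. Summing $(1+\lambda-P)f$ over $A$ gives
$$
\capa_\lambda(A)\asymp\lambda\sum_{t\ge0}s^tq_t(A).
$$
As $q_t$ is nonincreasing, (a) follows, and with it the upper bound in (b). Taking $\lambda=\delta/n$ and splitting the sum at $n$, we get $\delta^\alpha n^{-\alpha}\lesssim\delta n^{-\alpha}+q_n(A)$. A small fixed $\delta$ gives the lower bound. For (c), reverse the path from $z$ to its first visit to $A$.
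\end{proof}

Condition (T2) does not depend on $S$. Indeed, after a change of generators, replace $A$ by a connected set lying between two suitable bounded neighborhoods of $A$. Each new component is contained in an old one, and its boundary is within bounded distance of the old boundary.

\section{Cuts in Schreier graphs}\label{s:cuts}

In Sections~\ref{s:cuts}--\ref{s:combs}, $G$ is finitely presented and has no free subgroups, and $X$ is an infinite Schreier graph. Note that no subgroup of $G$ maps onto a nonabelian free group. Fix a finite presentation on $S$, and let $r\ge1$ bound the lengths of the relators. Attaching a disk along every relator at every vertex of $X$ gives a complex whose fundamental group at $x$ is the stabilizer $G_x$.

A set of edges is \textbf{$r$-connected} if any two of them are joined by a chain in the set with consecutive edges at distance at most $r$. A \textbf{cut} is a set $\partial B$, possibly infinite, where $B$ and $X\setminus B$ are nonempty and connected. Its \textbf{tracks} are its $r$-connected components. A relator loop meets at most one track of a cut, and so crosses it equally often in both directions.

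\begin{lemma}\label{l:tracks}
Every cut has at most two tracks. For every $D$ there is a finite set $\Omega_D\subset X$ with the following property: if a cut has two tracks and one of them has diameter at most $D$, then all endpoints of that track lie in $\Omega_D$.
\end{lemma}

\begin{proof}
Suppose a cut has $m\le\infty$ tracks. Collapse each side to a vertex and each track to an edge. Relator loops become contractible. Since both sides are connected, this maps $G_x$ onto a free group of rank $m-1$. So $m\le2$.

Now fix a track $E$ of diameter at most $D$ in a two-track cut, if there is one. There is a loop $\gamma$ crossing $E$ exactly once. Let $E',\gamma'$ be another such pair, and suppose that $E'$ is at distance more than $r$ from $E\cup\gamma$. Reading the signed crossings of $E$ and $E'$ defines a homomorphism from $G_x$ to the free group on two letters. In the abelianization, $\gamma$ and $\gamma'$ give vectors $(\pm1,0)$ and $(*,\pm1)$. So the image is not cyclic, a contradiction. Hence every such $E'$ lies in a fixed bounded neighborhood of $E\cup\gamma$.
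\end{proof}

Fix $K$. Call $B$ \textbf{narrow} if $\partial B$ is a cut with one track and at most $K$ edges. Its \textbf{collar} $N$ is the set of vertices within distance $r$ of $\partial B$; it is connected and has bounded size. Pick $x\in B\cap N$. Let $L_0,L_+,L_-\le G_x$ consist of the labels of the loops at $x$ that stay in $N$, in $B\cup N$ and in $(X\setminus B)\cup N$, respectively. Every relator loop lies in one of the last two sets, and their intersection is $N$. By van Kampen's theorem, after replacing the three fundamental groups by their images in $G_x$,
\begin{equation}\label{e:amalgam}
G_x=L_+*_{L_0}L_-.
\end{equation}
Call a narrow set $B$ \textbf{plain} if $L_+=L_0$. By \eqref{e:amalgam} this is equivalent to $L_-=G_x$, that is, to the loops in $(X\setminus B)\cup N$ giving the whole stabilizer. This does not depend on the base point.

Two vertex sets are \textbf{isomorphic} if their induced labeled graphs are.

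\begin{lemma}\label{l:plain}
There are only finitely many isomorphism classes of plain sets. If $B$ is narrow and neither $B$ nor its complement is plain, then the point stabilizers are finitely generated.
\end{lemma}

\begin{proof}
There are finitely many possibilities for the labeled graph $N$ together with $x$ and $B\cap N$. These data determine the subgroup $L_0$ of $G$, and the lift of $N$ to the Schreier graph $L_0\backslash G$ at the trivial coset. This graph covers $X$. If $B$ is plain, then all of $B\cup N$ lifts isomorphically. The lift of $B$ is the component of the trivial coset after the lifted edges of $\partial B$ are deleted. So the data determine $B$.

If neither side is plain, then $L_0$ has index at least two in both factors of \eqref{e:amalgam}. If one index were larger than two, the amalgam would contain a free subgroup. So both equal two. Since $N$ is finite, $L_0$ is finitely generated, and hence so is $G_x$.
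\end{proof}

\section{Below dimension two}\label{s:two}

The next lemma is suggested by square tilings of planar networks, as in \citet{BSch}: near the largest square, the network conducts at least as well as $\Z^2$. Planarity is replaced by the assumption that level sets have no short pieces.

\begin{lemma}\label{l:flow}
Let $V\ge2$, and let $A_0,A_1\subset X$ be nonempty sets at distance more than $2V$. Let $u:X\to[0,1]$ equal $0$ on $A_0$ and $1$ on $A_1$, and be harmonic elsewhere for simple random walk on the graph $X$. Suppose that for every $\theta\in(0,1)\setminus u(X)$, all $r$-connected components of $\Pi_\theta=\partial\{u>\theta\}$ have diameter more than $2V$. Then some $x$ satisfies
$$
\capa_{1/V}(x)\ge c/\log V,
$$
where $c>0$ depends only on $r$ and $|S|$.
\end{lemma}

\begin{proof}
Put $w(e)=|\nabla u(e)|$, $a=\sup_ew(e)$ and $s_j=2^ja$. Choose an edge $e_0$ with $w(e_0)\ge a/2$, an endpoint $x$ of $e_0$, and $\theta_0\notin u(X)$ with $e_0\in\Pi_{\theta_0}$.

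Let $f(x)=1$. We may assume $\|f\|_2^2\le V/4$. Then the component $U$ of $x$ in $\{f>1/2\}$ has at most $V$ vertices. It misses one of the $A_i$; replacing $u$ by $1-u$ if needed, it misses $A_1$.

We explore a random $r$-connected set of edges in stages $j=0,1,\dots$, and stop as soon as we meet an edge with an endpoint outside $U$. Stage $j$ starts from an edge $e_j\in\Pi_{\theta_j}$. Choose $\theta_{j+1}$ uniformly in $[\theta_j+s_j,\theta_j+2s_j]$ and make two moves.
\begin{enumerate}
\item Follow a path that starts with $e_j$ and along which $u$ increases, choosing each next edge among the upward ones with probability proportional to $w$. End the path at its first edge $e'\in\Pi_{\theta_{j+1}}$.
\item Starting from $e'$, grow an $r$-connected set $E\subset\Pi_{\theta_{j+1}}$ one edge at a time, until $w(E)\ge s_{j+1}$. Choose $e_{j+1}\in E$ with probability proportional to $w$.
\end{enumerate}
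Until we stop, the first move can be continued by harmonicity, and the second because no component of $\Pi_{\theta_{j+1}}$ fits inside $U$. The oscillation of $u$ on $U$ is less than $Va$. So we stop at the latest in the first stage with $2^j\ge V$.

Let $\pi_j(e)$ be the probability that $e$ is used in stage $j$. The edges of the first move have total weight at most $2s_j+2a$, and those of the second at most $2s_j+a$. Thus
\begin{equation}\label{e:length}
\sum_e\pi_j(e)w(e)\le7s_j.
\end{equation}
Condition on everything before the choice of $e_j$. Then $\pr(e_j=e)\le2w(e)/s_j$ for $e\in\Pi_{\theta_j}$. At each vertex where $u$ is harmonic, the weights of the upward and downward edges have the same sum. By induction on the number of steps, the first move therefore uses any given edge $e$ with probability at most $2w(e)/s_j$. The second move can use $e$ only if $e\in\Pi_{\theta_{j+1}}$, which has probability at most $w(e)/s_j$. So $\pi_j(e)\le3w(e)/s_j$. With \eqref{e:length} this gives $\langle\pi_i,\pi_j\rangle\le21\cdot2^{i-j}$ for $i\le j$, and hence
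$$
\Big\|\sum_j\pi_j\Big\|_2^2\le C\log V.
$$
Let $g(e)$ be the sum of $|\nabla f|$ over the edges within distance $r$ of $e$. The $r$-neighborhood of the explored set contains a path from $x$ that leaves $U$. So the sum of $g$ over the explored set is at least $1/2$. Taking expectations,
$$
1/2\le\Big\langle\sum_j\pi_j,g\Big\rangle\le C\sqrt{\en(f)\log V}.\qedhere
$$
\end{proof}

\begin{proposition}\label{p:T1T2}
If $X$ satisfies (T1), then it is recurrent and satisfies (T2).
\end{proposition}

\begin{proof}
Recurrence is clear. By Lemma~\ref{l:cap}(a), there is an integer $V\ge2$ for which the conclusion of Lemma~\ref{l:flow} fails. Let $A_0$ be any ball containing $\Omega_{2V}$. Let $A$ be the concentric ball whose radius is larger by $2V$, and let $A_1$ be a component of $X\setminus A$. Let $u(x)$ be the probability that simple random walk from $x$ hits $A_1$ before $A_0$.

Let $\theta\in(0,1)\setminus u(X)$. By recurrence and optional stopping, every component of $\{u>\theta\}$ meets $A_1$ and every component of $\{u<\theta\}$ meets $A_0$. As the $A_i$ are connected, $\Pi_\theta$ is a cut. By the choice of $V$, one of these cuts has a track of diameter at most $2V$. This track has an endpoint outside $A_0$, so by Lemma~\ref{l:tracks} it is the whole cut.

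Every edge of $\partial A_1$ is the last edge of a path of length $2V+1$ from $A_0$ to $A_1$, and this path crosses the cut. So the diameter of $\partial A_1$, and therefore its size, is bounded in terms of $V$ and $|S|$.
\end{proof}

\section{The combs}\label{s:combs}

A \textbf{branch} in a Schreier graph is a connected set $B$ with $\partial B$ finite and nonempty. It is \textbf{attached to} $F$ if the outer endpoints of $\partial B$ lie in $F$. An isomorphism of branches matches their boundary edges, as these are the missing labels.

Combs are defined recursively. A branch $B$ is a \textbf{comb} if there is a partition
\begin{equation}\label{e:comb}
B=F\sqcup T_1\sqcup\dots\sqcup T_m\sqcup\varphi(B),
\end{equation}
where $F$ is finite, $\varphi$ is an isomorphism from $B$ onto $\varphi(B)$, the \textbf{teeth} $T_i$ are combs already defined, and $\varphi(B)$ and the teeth are attached to $F$. The \textbf{rank} of $B$ is $1$ if $m=0$, and otherwise one more than the largest rank of a tooth. A path leaving $B$ from $\varphi^j(B)$ passes through $\varphi^i(F)$ for all $i<j$. Hence $B$ is the disjoint union of the blocks $M_j=\varphi^j(B\setminus\varphi(B))$, $j\ge0$.

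A branch, or a whole Schreier graph, is \textbf{combed} if it is the disjoint union of a finite \textbf{core} and finitely many combs attached to the core. Its rank is the largest rank of these combs, or $0$ if there are none. By \eqref{e:comb}, a comb is combed.

\begin{proposition}\label{p:structure}
If $X$ satisfies (T2), then one of the following holds.
\begin{enumerate}[(i)]
\item $X$ contains two disjoint transient branches.
\item $X$ is combed.
\item There is a combed branch $I$ so that every finite subset of $X$ lies in a branch isomorphic to $I$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call $A$ good if it is as in (T2) and contains $\Omega_{K(r+1)}$. By Lemma~\ref{l:tracks}, all components of the complement of a good set are narrow.

From each isomorphism class of plain sets choose a representative $B$, and choose a good set $A$ containing its collar. The components of $X\setminus A$ that meet $B$ lie in $B$ and are attached to $A\cap B$. Call them the children of $B$. The complement of a child contains $X\setminus B$ and the collar of $B$, so children are plain. Transporting these choices by isomorphisms, we define the children of every copy of $B$, and then descendants.

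Suppose some plain $B$ has two disjoint descendants $\varphi_0(B),\varphi_1(B)$ isomorphic to $B$. Take $x\in B$ outside both. The images of $x$ under all compositions of $\varphi_0,\varphi_1$ are distinct, and they form a binary tree whose edges are paths of bounded length in $B$. Degrees are bounded, so these paths have bounded overlap. Thus $B$ is transient and (i) holds.

Otherwise every plain $B$ is combed. We prove this by induction on the number of isomorphism classes among $B$ and its descendants, which is finite by Lemma~\ref{l:plain}. If no descendant is isomorphic to $B$, the induction applies to the children. If a descendant $B'$ is isomorphic to $B$, then $B$ consists of a finite set, of $B'$, and of the other children met on the way from $B$ to $B'$. Neither these children nor their descendants are isomorphic to $B$, so they are combed. Adding their cores to the finite set gives \eqref{e:comb}.

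If for some good $A$ all components of $X\setminus A$ are plain, we get (ii). This happens when a stabilizer is finitely generated, since then $A$ can be chosen to contain loops generating it. In the remaining case every good $A$ has a complementary component that is not plain. By Lemma~\ref{l:plain} the complement of that component is plain, and it contains $A$. Along an exhaustion by good sets one isomorphism class occurs infinitely often, which gives (iii).
\end{proof}

In cases (ii) and (iii), the \textbf{rank of $X$} is the rank of $X$ or of $I$, respectively. It is at least $1$. For a branch $B$, put
$$
\en_{B,\lambda}(f)=\sum_{e\text{ meets }B}|\nabla f(e)|^2+\lambda\sum_{x\in B}f(x)^2.
$$

\begin{lemma}\label{l:comb}
Let $B$ be a combed branch of rank $k$, and let $\alpha=2^{-k}$. With constants depending only on the isomorphism class of $B$:
\begin{enumerate}[(a)]
\item for each $x\in B$ there is an $f$, equal to $1$ at $x$ and outside $B$, with $\en_{B,\lambda}(f)\lesssim\lambda^\alpha$;
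\item every $f$ equal to $1$ outside $B$ has $\en_{B,\lambda}(f)\gtrsim\lambda^\alpha$.
\end{enumerate}
\end{lemma}

Part (b) has the following consequence. Suppose $\partial B$ lies in the ball of radius $\ell$ about a vertex $x$. Then for every $f$,
\begin{equation}\label{e:local}
\lambda^\alpha f(x)^2\le C_\ell\Big(\en_{B,\lambda}(f)+\sum_{e\text{ in that ball}}|\nabla f(e)|^2\Big).
\end{equation}
To see this, replace $f$ by the constant $f(x)$ outside $B$.

\begin{proof}
We use induction on $k$; the case $k=0$ is immediate. The claims for a combed branch follow from those for its combs, by taking $f=1$ on the core in (a) and using \eqref{e:local} in (b). So let $B$ be a comb. Its teeth have rank at most $k-1$.

For (a), let $x\in M_i$, let $m=\lceil\lambda^{-\alpha}\rceil$, and put
$$
h_j=\max\big(0,\,1-j/m,\,1-|j-i|/m\big).
$$
Let $f=h_j$ on $\varphi^j(F)$. On each tooth in $M_j$, let $f$ be $h_j$ times a function given by (a), chosen to equal $1$ at $x$ if the tooth contains $x$. Then
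$$
\en_{B,\lambda}(f)\lesssim1/m+m(\lambda+\lambda^{2\alpha})\lesssim\lambda^\alpha.
$$

For (b), let $x_0\in F$ be an endpoint of $\partial B$ and let $x_j=\varphi^j(x_0)$. For an arbitrary $f$, put $a_j=f(x_j)$. Apply \eqref{e:local} at each $x_j$ to a tooth of rank $k-1$ in $M_j$; if $k=1$, use the term $\lambda a_j^2$ instead. Consecutive $x_j$ are at bounded distance, and balls of fixed radius about the $x_j$ have bounded overlap. Therefore
$$
\sum_{j\ge0}(a_{j+1}-a_j)^2+\lambda^{2\alpha}\sum_{j\ge0}a_j^2\lesssim\en(f)+\lambda\sum_Bf^2.
$$
For a square summable sequence, $a_0^2=\sum_j(a_j-a_{j+1})(a_j+a_{j+1})$. So by Cauchy--Schwarz the left side is at least $\lambda^\alpha a_0^2$, and
\begin{equation}\label{e:spine}
\lambda^\alpha f(x_0)^2\lesssim\en(f)+\lambda\sum_Bf^2.
\end{equation}
If $f=1$ outside $B$, the right side is $\en_{B,\lambda}(f)$, which is also at least $(1-f(x_0))^2$. This proves (b).
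\end{proof}

A comb $B$ has a \textbf{periodic extension} $Z_B$. It consists of blocks $M_j$, $j\in\Z$, glued so that each $\bigcup_{j\ge i}M_j$ is a copy of $B$. The map $\varphi$ extends to a shift of $Z_B$, which generates a group $\Delta\cong\Z$ of automorphisms. Every ball of $Z_B$ can be shifted into $B$. Hence $Z_B$ is a Schreier graph of $G$, and an element acting trivially on the graph containing $B$ acts trivially on $Z_B$. If $B$ has rank $k$, then $Z_B/\Delta$ is combed of rank $k-1$, with core $F$ and combs $T_i$.

\begin{proof}[Proof of Theorem \ref{t:gap}]
If the first alternative fails, then (T1) holds. By Proposition~\ref{p:T1T2} we are in case (ii) or (iii) of Proposition~\ref{p:structure}. Let $k$ be the rank of $X$ and $\alpha=2^{-k}$. By \eqref{e:local}, $\capa_\lambda(o)\gtrsim\lambda^\alpha$.

We also have $\sup_x\capa_\lambda(x)\lesssim\lambda^\alpha$. In case (ii), take $f=1$ on the core and use Lemma~\ref{l:comb}(a) on the combs. In case (iii), apply Lemma~\ref{l:comb}(a) to copies of $I$ containing larger and larger balls about $x$. Truncate the functions to $[0,1]$, pass to a pointwise limit, and use Fatou's lemma. Lemma~\ref{l:cap} now gives the estimates on $p_n$.

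Finally, $X$ contains a comb $B$ of rank one. Then $Z_B/\Delta$ is finite, and the stabilizer of one of its points maps onto $\Delta$.
\end{proof}

\section{Entropy and speed on combs}\label{s:entropy}

From now on we take $S$ to contain the support of the walk. A \textbf{model} is a Schreier graph $Z$ with a group $\Delta$ of automorphisms, of one of two kinds: an infinite combed graph with $\Delta$ trivial, or a periodic extension with its shifts. In both cases $\Delta$ has a fundamental domain consisting of a finite core $F$ and combs $T_1,\dots,T_m$ attached to it.

Let $\rho(Z)$ be the rank of $Z/\Delta$. The periodic extensions $Z_i=Z_{T_i}$ are models with $\rho(Z_i)<\rho(Z)$. Let $G_Z$ be the image of $G$ in $\Sym(Z)$, and let $H_n(Z)$ be the entropy of the image of $Y_n$. Each $G_{Z_i}$ is a quotient of $G_Z$, so we have a homomorphism
\begin{equation}\label{e:germs}
G_Z\longrightarrow G_{Z_1}\times\dots\times G_{Z_m}.
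\end{equation}
An element $g$ of its kernel fixes all points at distance more than $|g|$ from $\Delta F$. So it has finite support modulo $\Delta$.

If $\rho=\rho(Z)\ge1$, then by Lemmas~\ref{l:comb} and~\ref{l:cap}(b), for every random walk and every finite nonempty $A\subset Z/\Delta$,
\begin{equation}\label{e:escape}
q_n(A)\asymp n^{-2^{-\rho}}.
\end{equation}

\begin{lemma}\label{l:upper}
Every model satisfies $H_n(Z)\lesssim n^{1-2^{-\rho(Z)}}\log n$.
\end{lemma}

\begin{proof}
Let $R$ be the set of pairs $(z,z.Y_n)$ for which $z$ is in the fundamental domain and $z.Y_t\in\Delta F$ for some $t\le n$. By Lemma~\ref{l:cap}(c) on $Z/\Delta$ and \eqref{e:escape}, we have $\ev|R|\lesssim n^{1-2^{-\rho}}$; this is trivial for $\rho=0$. Both points of each pair are within distance $2n$ of $F$. By induction on rank, combs have polynomial growth. So $R$ is a subset of a fixed set of size $n^{O(1)}$, and $H(R)\lesssim(1+\ev|R|)\log n$.

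Any other point of the fundamental domain stays in one $T_i$ up to time $n$, so its image can be read from the action of $Y_n$ on $Z_i$. Since $Y_n$ commutes with $\Delta$, we get $H_n(Z)\le H(R)+\sum_iH_n(Z_i)$. Induction on $\rho$ completes the proof.
\end{proof}

\begin{lemma}\label{l:lower}
If $\rho(Z)\ge1$ and \eqref{e:germs} is not injective, then $H_n(Z)\gtrsim n^{1-2^{-\rho(Z)}}$.
\end{lemma}

\begin{proof}
Let $g\in G$ represent a nontrivial element of the kernel, and let $\Sigma\subset Z$ be its support. We may replace the step distribution by the $\ell$-th convolution power of its lazy version: the new entropy at time $n$ is at most $H_{\ell n}(Z)+\log(\ell n+1)$. So we may assume that both $1$ and $g$ have positive probability.

Generate the walk as follows. Each step is marked with a small probability $\varepsilon$. A marked step at time $t$ equals $g^{\xi_t}$ for a fair bit $\xi_t$, and unmarked steps have the remaining distribution. Let $\mathcal F$ record the marks and the unmarked steps.

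By \eqref{e:escape} for $\Sigma/\Delta$, there is a $z\in\Sigma$ from which the walk avoids $\Sigma$ at times $1,\dots,n$ with probability at least $cn^{-2^{-\rho}}$. Call a marked time $t\le n$ final if applying the steps $t+1,\dots,n$ successively to $z$ never gives a point of $\Sigma$. The element $g$ preserves $\Sigma$ and fixes all other points. So this event is determined by $\mathcal F$, and on it so is the endpoint $y_t$ of the trajectory. Moreover,
$$
y_t.Y_n^{-1}Y_{t-1}=z.g^{-\xi_t}.
$$
Thus at a final time, $\xi_t$ is determined by $\mathcal F$, the earlier bits, and the action of $Y_n$ on $Z$. By the chain rule, the mutual information between this action and the bits, given $\mathcal F$, is at least $\log2$ times the expected number of final times. That number is at least $c\varepsilon n^{1-2^{-\rho}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:entropy}]
A walk with a nonconstant bounded harmonic function has linear entropy, and hence linear speed \citep{KV}. This applies if $G$ has a free subgroup. So assume it has none. By Proposition~\ref{p:T1T2}, $X$ satisfies (T2).

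Suppose $X$ is transient. Given a walk, let $S$ be its support. Cases (ii) and (iii) of Proposition~\ref{p:structure} are recurrent by the proof of Theorem~\ref{t:gap}, so there are two disjoint transient branches. Their boundaries are finite, so $x.Y_n$ has positive probability to stay eventually in either one. The probability of staying eventually in the first is then a nonconstant bounded harmonic function, and it lifts to $G$.

Suppose $X$ is recurrent. We claim that for every model $Z$, the group $G_Z$ is elementary amenable and $H_n(Z)$ satisfies the bounds of the theorem for some $j$. If $\rho(Z)=0$, then $G_Z\le\Z\wr\Sym(F)$ and $j=0$. Otherwise use induction. The kernel of \eqref{e:germs} commutes with $\Delta$ and has finite supports modulo $\Delta$, so it is locally virtually abelian. If it is nontrivial, Lemmas~\ref{l:upper} and~\ref{l:lower} give $j=\rho(Z)$. If it is trivial, then
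\begin{equation}\label{e:max}
\max_iH_n(Z_i)\le H_n(Z)\le\sum_iH_n(Z_i),
\end{equation}
and $j$ is the largest of the values for the $Z_i$. This proves the claim.

In case (ii), $X$ is a model and we are done. In case (iii), let $Z_i$ be the periodic extensions of the combs of $I$. An element $g$ acting trivially on all $Z_i$ fixes every point of a copy of $I$ that is at distance more than $|g|$ from its core. The core is within bounded distance of the boundary of the copy, and each $x\in X$ lies arbitrarily deep in some copy. So $g=1$. Thus $G$ embeds in $\prod_iG_{Z_i}$, and we conclude as in \eqref{e:max}.

The value of $j$ is determined by the labeled graph $X$. Since $S$ can contain the supports of any two given walks, $j$ does not depend on the walk.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:speed}]
As above, we may assume that $G$ has no free subgroups and that (ii) or (iii) holds. Let $k$ be the rank of $X$ and $\alpha=2^{-k}$. Let $Z_i$ be the periodic extensions of the combs of $X$, or of $I$. Then $G$ embeds in $\prod_iG_{Z_i}$. We have just seen this in case (iii), and in case (ii) elements of the kernel have finite support. As $\rho(Z_i)\le k-1$, Lemma~\ref{l:upper} gives
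\begin{equation}\label{e:H}
H(Y_n)\lesssim n^{1-2\alpha}\log n.
\end{equation}
The upper bound follows from the Varopoulos--Carne inequality in the form
\begin{equation}\label{e:VC}
\ev|Y_n|\lesssim\sqrt{n(H(Y_n)+1)},
\end{equation}
see \citet[Section 3]{AV}.

For the lower bound, let $B$ be a comb of rank $k$, viewed as the right half of $Z_B$. An element $g$ carries at most $|\partial B|\,|g|$ points of $B$ out of $B$. Let $\lambda=1/n$, and let $\tau\ge0$ be an independent geometric time with mean $n$. On $Z_B$, the function $f(z)=\pr(z.Y_\tau\in B)$ satisfies $(1-P)f=\lambda(\one_B-f)$, and $f-\one_B$ is summable. Summation by parts gives
$$
\en_P(f)+\lambda\|f-\one_B\|_2^2=\en_P(f,\one_B)=\lambda\sum_{z\in B}(1-f(z))\le\lambda|\partial B|\,\ev|Y_\tau|.
$$
The proof of \eqref{e:spine} applies equally to the left half of $Z_B$, with $x_{-1}=\varphi^{-1}(x_0)$ in place of $x_0$. Use it for $1-f$ on the right half and for $f$ on the left half. Up to a constant, the left side of the last display is at least
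$$
\lambda^\alpha(1-f(x_0))^2+(f(x_0)-f(x_{-1}))^2+\lambda^\alpha f(x_{-1})^2\ge\lambda^\alpha/3.
$$
So $\ev|Y_\tau|\gtrsim n^{1-\alpha}$. By subadditivity, $\ev|Y_\tau|\le2\max_{t\le n}\ev|Y_t|$. By \citet[Lemma 4.1]{LP}, $\max_{t\le n}\ev|Y_t|\lesssim\ev|Y_n|+1$. This proves the lower bound. As before, $k$ does not depend on the walk.
\end{proof}

\section{Three stacks}\label{s:stacks}

We follow Erschler's iteration, with the line replaced by a tripod. Think of $W=\{1,2,3\}\times\{1,2,\dots\}$ as the positions in three infinitely deep stacks of items. Let $t_{ij}$ be the permutation that moves the top item of stack $i$ to the top of stack $j$. The six $t_{ij}$ generate Houghton's group $\mathcal H$ of permutations that are eventually translations on each stack. It is finitely presented \citep{Br}. It contains all finitely supported permutations, and its point stabilizers are isomorphic to $\mathcal H$.

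By \citet[Theorem 1.1]{Co}, a permutation wreath product $\Lambda\wr_W\Gamma$ of finitely presented groups is finitely presented if $\Gamma$ has finitely generated point stabilizers and finitely many orbits on $W^2$. So the groups
$$
G_1=\Z,\qquad G_{k+1}=G_k\wr_W\mathcal H
$$
are finitely presented. We identify $G_k$ with the lamp group at $o=(1,1)$. Let $\mu_1$ be uniform on $\{\pm1\}$, and let $\mu_{k+1}$ be the average of $\mu_k$ and the uniform measure on the $t_{ij}$.

\begin{proof}[Proof of Theorem \ref{t:examples}]
The group $G_k$ acts transitively on $X_k$, where $X_1=\Z$ and $X_{k+1}=X_k\times W$. By induction, nontrivial elements move infinitely many points. The Schreier graph $X_{k+1}$ is $X_k$ with a copy of $W$ attached at each vertex. Products of the sets in (T2) for $X_k$ with balls about $o$ show that (T2) holds for $X_{k+1}$.

The walk on $G_1$ has expected length of order $\sqrt n$. Suppose that the walk on $G_k$ has expected length of order $n^\beta$, with $1/2\le\beta<1$, and consider $Y_n$ on $G_{k+1}$. Each item $y$ carries a lamp. Let $N_y$ be the number of lamp steps made up to time $n$ while $y$ is at $o$. Given the stack moves and the times of the lamp steps, the lamp of $y$ is a $\mu_k$-walk with $N_y$ steps. Each generator changes at most one lamp, so
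$$
\ev|Y_n|\gtrsim\ev\sum_yN_y^\beta.
$$

Let $L-1$ be the largest net change in the height of a stack up to time $n$. Doob's inequality gives $\ev L^2\lesssim n$. Only the top $L$ items of each initial stack are rearranged or have their lamps changed. To write a word for $Y_n$, first gather these $3L$ items on stack $1$ in $O(L)$ moves, so that each is at $o$ at some moment, and set its lamp at that moment. Then put them in the required order by radix sort. For each binary digit of the target position, starting with the lowest, deal the items to stacks $2$ and $3$ according to that digit, and return first one pile and then the other. Finally deal the items to their destinations. This takes $O(L\log(2L))$ stack moves. Hence
$$
\ev|Y_n|\lesssim\ev\sum_yN_y^\beta+\sqrt n\log n.
$$

By concavity, $\ev\sum_yN_y^\beta\le n^\beta\,\ev(3L)^{1-\beta}\lesssim n^{(1+\beta)/2}$. On the other hand, $\ev\sum_yN_y=n/2$. The same item is at $o$ at times $t<t'$ with probability $\pr(o.Y_{t'-t}=o)$, which is $O((t'-t)^{-1/2})$ as on every infinite graph of bounded degree. So $\ev\sum_yN_y^2\lesssim n^{3/2}$, and H\"older's inequality gives
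$$
\ev\sum_yN_y^\beta\ge\frac{\big(\ev\sum_yN_y\big)^{2-\beta}}{\big(\ev\sum_yN_y^2\big)^{1-\beta}}\gtrsim n^{(1+\beta)/2}.
$$
Thus $\ev|Y_n|\asymp n^{(1+\beta)/2}$, and by induction $G_k$ has speed of order $n^{1-2^{-k}}$. The entropy exponent follows from \eqref{e:H} and \eqref{e:VC}.
\end{proof}

\section{Open questions}\label{s:open}

When finitely supported elements are allowed, Theorem~\ref{t:entropy} only places the speed between two consecutive values on Erschler's list. In Houghton's group the lower value is the right one, because sorting is cheap.

\begin{conjecture}
Every finitely presented group with a faithful thin action has speed exponent $1$ or $1-2^{-k}$ for some $k\ge1$.
\end{conjecture}

The first alternative of Theorem~\ref{t:gap} provides points near which the Schreier graph looks at least two-dimensional. A lamp at a point with escape probability of order $1/\log n$ already forces entropy of order at least $n/\log n$. Our points, however, may move away from the root as $n$ grows.

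\begin{question}
Let $\Gamma$ act faithfully and transitively on an infinite set $X$, and suppose that $\Z\wr_X\Gamma$ is finitely presented and has speed exponent less than one. Must the action be thin?
\end{question}

Finally, the results above suggest replacing the density conjecture by a more basic question.

\begin{question}
Is there a finitely presented group with a speed exponent in $(1/2,1)$ that is not of the form $1-2^{-k}$?
\end{question}

\end{document}
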